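\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fh}{f_{\mathrm{hom}}}
\newcommand{\Eh}{\mathcal{E}_{\mathrm{hom}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stochastic homogenization of second order models: a short proof]{A short proof of stochastic homogenization for second order phase transition models}
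\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Donnarumma's theorem that stationary second order phase transition energies, whose gradient term may be negative, $\Gamma$-converge almost surely to a surface energy given by a cell formula. Integrating the cell problem over all translations of the interface produces a subadditive process that scales like a volume and is stationary for every normal direction. Hence the ergodic theorem of bulk homogenization applies directly, with no separate treatment of rational normals or of moving cubes. Both $\Gamma$-convergence inequalities then follow from one gluing estimate and one covering by balls, without the localization method or an integral representation theorem.
\end{abstract}

\maketitle

\section{Introduction}
The theorem of {\sc Modica and Mortola} \cite{MM,Modica} identifies the perimeter as the sharp interface limit of a double well energy perturbed by a squared gradient. Models of pattern formation in membranes contain the second gradient as well, and there the coefficient of the first gradient can be negative. For homogeneous materials, second order perturbations were analyzed by {\sc Fonseca and Mantegazza} \cite{FMa}. Negative coefficients were treated by {\sc Chermisi, Dal Maso, Fonseca and Leoni} \cite{CDFL} and, in one dimension, by {\sc Cicalese, Spadaro and Zeppieri} \cite{CSZ}; see \cite{BDT} for higher orders. First order energies were homogenized by {\sc Ansini, Braides and Chiad\`o Piat} \cite{ABC} in periodic media, and by {\sc Morfe} \cite{Morfe} and {\sc Marziani} \cite{Mar} in random media.

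The two lines of research meet in the work of {\sc Donnarumma} \cite{Don} on the functionals
\[
\E_\e[\omega](u,A)=\frac1\e\int_A f\Big(\omega,\frac y\e,u,\e\nabla u,\e^2\nabla^2u\Big)\dd y ,
\]
where $f$ is stationary, merely measurable, and not necessarily nonnegative. The main theorem of \cite{Don} says that, almost surely, they $\Gamma$-converge to $\int_{J_u\cap A}\fh(\omega,\nu_u)\dd\Hn$, where $\fh$ is a limit of Dirichlet problems on large cubes. Our purpose is to give a simpler proof of this theorem and of its cell formula, under the same hypotheses. The proof has a stochastic and a deterministic part.

The obstacle in the stochastic part is that the cell problem is posed on $n$-dimensional sets but scales like an area. The established remedy is due to {\sc Alicandro, Cicalese and Ruf} \cite{ACR} and to {\sc Cagnetti, Dal Maso, Scardia and Zeppieri} \cite{CDSZ}, and it is followed in \cite{Mar,Don,CFZ}; see \cite{Morfe} for a variant on cylinders. One builds an $(n-1)$-dimensional subadditive process for each rational normal, extends the limit to all normals, proves its invariance under translations, and then uses a second ergodic theorem to reach cubes that move away from the origin. We use instead the $n$-dimensional process
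\begin{equation}\label{intro}
\mu_\nu(\omega,U)=\int_\R \m_1[\omega](\nu,s,U)\dd s ,
\end{equation}
where $\m_1[\omega](\nu,s,U)$ is the positive part of the least energy in $U$ when the boundary datum is a transition across the plane $\{y\cdot\nu=s\}$. A translation only shifts $s$, so $\mu_\nu$ is stationary for every $\nu$. It is also subadditive and bounded by a multiple of the volume. One application of the ergodic theorem used by {\sc Dal Maso and Modica} \cite{DM} for bulk integrals therefore gives the cell formula in the mean over $s$, in every ball and cube at once. The mean is then removed, because a small displacement of the plane costs little energy.

The deterministic part of \cite{Don} extracts an abstract $\Gamma$-limit, proves that it is a measure, represents it by means of \cite{BFLM}, and identifies its density. Since $f$ changes sign, it also needs the interpolation inequality of \cite{CDFL} uniformly over a family of domains. We cover most of the jump set by finitely many disjoint balls. For the lower bound we glue the given sequence to a planar transition in each ball, and for the upper bound we glue almost minimizers of the cell problem to a regularization of $u$. The gluing estimate is averaged over a continuum of radii, so that the sign of the energy is needed only on one fixed domain at a time. We use neither the compactness and $\Gamma$-convergence theorems of \cite{CDFL}, nor the polyhedral approximation on which the direct proofs for homogeneous materials \cite{CDFL,BDT} rely.

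Apart from textbook facts on measures and $BV$ functions, we quote two results, both of which are also used in \cite{Don}. They are the interpolation inequality, which defines the admissible range of the negative coefficient, and the subadditive ergodic theorem. The compactness theorem of \cite{Don} for arbitrary families of integrands is not needed, and we do not reprove it.

Several of our devices are borrowed. Averaging over cut-off functions goes back to De Giorgi, and layers of width $\e$ are used for this purpose in \cite{CDFL,Don}. The covering is a finite version of the blow-up method of {\sc Fonseca and M\"uller} \cite{FMu}, and filling a Vitali covering with almost minimizers is an idea of the global method for relaxation \cite{BFLM}. Lemma \ref{lem:move} plays the role of \cite[Lemmas A.1 and A.2]{Mar}. We are not aware of an earlier use of \eqref{intro}. Its closest relative seems to be the use of the coarea formula by {\sc Chambolle and Thouroude} \cite{CT} to express a periodic surface tension through a bulk cell problem; the present energies have no coarea formula.

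Section \ref{sec:not} fixes the notation and Section \ref{sec:set} contains the statements. The deterministic part is proved in Section \ref{sec:gamma} and the stochastic part in Section \ref{sec:stoch}. Measurability is checked in Appendix \ref{sec:app}.

\section{Notation}\label{sec:not}
Throughout, $n\ge1$. Balls and cubes are open, and cubes may have any orientation unless stated otherwise.
\begin{enumerate}
\item[(a)] $\A$ is the class of bounded open subsets of $\R^n$, and $\A_1$ consists of those with $C^1$ boundary. The Lebesgue measure of $E$ is $|E|$, and $\kappa$ is the measure of the unit ball of $\R^{n-1}$, with $\kappa=1$ if $n=1$.
\item[(b)] For $\nu\in\Sn$ we put $\Pi^\nu:=\{y: y\cdot\nu=0\}$ and $Q^\nu_\rho(x):=x+R_\nu(-\rho/2,\rho/2)^n$. Here $R_\nu$ is any fixed orthogonal matrix with $R_\nu e_n=\nu$.
\item[(c)] For $u\in BV(A;\{-1,1\})$, $J_u$ is the jump set and $\nu_u$ is its unit normal pointing towards $\{u=1\}$.
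\item[(d)] We fix $\eta\in C^2(\R)$ with $\eta(t)=\pm1$ for $\pm t\ge\frac12$, and set
\[
u^\nu_{x,\e}(y):=\eta\Big(\frac{(y-x)\cdot\nu}{\e}\Big),\qquad u^\nu_x:=u^\nu_{x,1},\qquad \overline u^\nu_x(y):=\operatorname{sign}((y-x)\cdot\nu).
\]
\item[(e)] $C$ denotes constants depending only on $n$, $\eta$ and the data $W,c_1,c_2,q,q^*$ introduced below.
\end{enumerate}

\section{Setting of the problem and main results}\label{sec:set}
\subsection{Deterministic setting and preliminary estimates}
Let $W\colon\R\to[0,\infty)$ be continuous and vanish exactly at $\pm1$. We assume that, for some $c_0\geq1$,
\begin{equation}\label{W}
W(s)\ge(|s|-1)^2\quad\text{for all }s,\qquad W(s)\le c_0W(t)+c_0\quad\text{if }|s|\le|t| .
\end{equation}
The following inequality is \cite[Theorem 1.2]{CDFL} for $C^1$ sets and, after rescaling, \cite[Proposition 3.9]{CDFL} for cubes.

\begin{theorem}[Interpolation inequality]\label{thm:interp}
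There is $q^*>0$ with the following property. If $q<q^*/n$ and $U$ is a cube or belongs to $\A_1$, then there is $\e_0(U,q)>0$ such that
\[
q\e^2\int_U|\nabla u|^2\dd y\le\int_U \big(W(u)+\e^4|\nabla^2u|^2\big)\dd y
\]
for all $0<\e<\e_0(U,q)$ and $u\in W^{2,2}(U)$.
\end{theorem}

As in \cite{Don}, we fix any such $q^*$, together with $0<q<q^*/n$ and $0<c_1\le c_2$. The class $\mathcal F$ consists of the Borel functions $f\colon\R^n\times\R\times\R^n\times\R^{n\times n}\to\R$ satisfying
\[
c_1\big(W(u)-q|\xi|^2+|\zeta|^2\big)\le f(y,u,\xi,\zeta)\le c_2\big(W(u)+q|\xi|^2+|\zeta|^2\big).
\]
For $f\in\mathcal F$, $U\in\A$, $u\in W^{2,2}(U)$ and a Borel set $E\subset U$ we write
\begin{align*}
\E_\e(u,E)&:=\frac1\e\int_E f\Big(\frac y\e,u,\e\nabla u,\e^2\nabla^2u\Big)\dd y,\\
\M_\e(u,E)&:=\frac1\e\int_E \big(W(u)+\e^2|\nabla u|^2+\e^4|\nabla^2u|^2\big)\dd y .
\end{align*}
We set $\E_\e(u,U):=+\infty$ for $u\in L^2(U)\setminus W^{2,2}(U)$, and $\E:=\E_1$. The cell problems are
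\[
m_{\E_\e}(v,U):=\inf\{\E_\e(u,U): u\in W^{2,2}(U),\ u=v\text{ near }\partial U\}.
\]

Three estimates will be used repeatedly. The growth conditions give
\begin{equation}\label{upper}
|\E_\e(u,E)|\le C\M_\e(u,E).
\end{equation}
Next, if $U$ is a cube or $U\in\A_1$, then
\begin{equation}\label{coercive}
0\le\M_\e(u,U)\le C\E_\e(u,U)\qquad\text{for }\e<\e_0(U),\ u\in W^{2,2}(U),
\end{equation}
where $\e_0(U)$ is independent of $f$ and unchanged by translations of $U$. Indeed, apply Theorem \ref{thm:interp} with $q':=\frac12(q+q^*/n)$ and call $P$ its right-hand side. Then $\e\M_\e(u,U)\le(1+1/q')P$ and $\e\E_\e(u,U)\ge c_1(1-q/q')P$. Finally, by the chain rule, every $g\in C^2(\R^n)$ with $\e|\nabla g|+\e^2|\nabla^2g|\le C$ on $E$ satisfies
\begin{equation}\label{profile}
\M_\e(\eta\circ g,E)\le\frac C\e\,\big|E\cap\{|g|<\tfrac12\}\big| .
\end{equation}

\subsection{Deterministic homogenization}
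The $\Gamma$-limit is determined by the cell problems on balls.

\begin{theorem}[Deterministic homogenization]\label{thm:det}
Let $f\in\mathcal F$, and suppose that there is a continuous function $\sigma\colon\Sn\to[0,\infty)$ such that
\begin{equation}\label{balls}
\lim_{\e\to0}m_{\E_\e}(u^\nu_{x,\e},B_\rho(x))=\sigma(\nu)\,\kappa\rho^{n-1}
\end{equation}
for all $x\in\R^n$, $\nu\in\Sn$ and $\rho>0$. Then, for every $A\in\A_1$, the functionals $\E_\e(\cdot,A)$ $\Gamma$-converge in $L^2(A)$ to
\begin{equation}\label{Ehom}
\Eh(u,A):=\begin{cases}\int_{J_u\cap A}\sigma(\nu_u)\dd\Hn&\text{if }u\in BV(A;\{-1,1\}),\\ +\infty&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

\subsection{Random setting and stochastic homogenization}
Let $(\Omega,\mathcal I,\Prob)$ be a complete probability space and let $G$ be $\Z^n$ or $\R^n$. Let $(\tau_z)_{z\in G}$ be measurable, $\Prob$-preserving maps of $\Omega$ with $\tau_0=\mathrm{id}$ and $\tau_{z+z'}=\tau_z\circ\tau_{z'}$. This group is \emph{ergodic} if every $E\in\mathcal I$ with $\Prob(E\triangle\tau_zE)=0$ for all $z\in G$ has probability $0$ or $1$.

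A \emph{stationary random density} is a function $f(\omega,y,u,\xi,\zeta)$, measurable for the product of $\mathcal I$ and the Borel $\sigma$-algebra, such that $f(\omega,\cdot)\in\mathcal F$ and
\[
f(\tau_z\omega,y,u,\xi,\zeta)=f(\omega,y+z,u,\xi,\zeta)
\]
for all $z\in G$ and all values of the other variables. The energies associated with $f(\omega,\cdot)$ are denoted by $\E_\e[\omega]$. The next two statements contain \cite[Theorems 3.10 and 3.11]{Don}.

\begin{theorem}[Homogenization formula]\label{thm:formula}
Let $f$ be a stationary random density. There are an event $\Omega'$ of probability one and a function $\fh\colon\Omega\times\Sn\to[0,C]$, measurable in $\omega$ and continuous in $\nu$, such that
\begin{equation}\label{cell}
\fh(\omega,\nu)=\lim_{t\to\infty}\frac{m_{\E[\omega]}(u^\nu_{tx},Q^\nu_{r(t)}(tx))}{r(t)^{n-1}}
\end{equation}
for all $\omega\in\Omega'$, $x\in\R^n$, $\nu\in\Sn$ and all functions $r$ with $r(t)\ge t$. In the ergodic case $\fh$ is independent of $\omega$, and
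\begin{equation}\label{mean}
\fh(\nu)=\lim_{t\to\infty}\frac1{r(t)^{n-1}}\int_\Omega m_{\E[\omega]}(u^\nu_0,Q^\nu_{r(t)}(0))\dd\Prob(\omega).
\end{equation}
\end{theorem}

\begin{theorem}[Stochastic homogenization]\label{thm:main}
Let $f$, $\Omega'$ and $\fh$ be as in Theorem \ref{thm:formula}. For every $\omega\in\Omega'$ and $A\in\A_1$, the functionals $\E_\e[\omega](\cdot,A)$ $\Gamma$-converge in $L^2(A)$ to the functional \eqref{Ehom} with $\sigma=\fh(\omega,\cdot)$. In the ergodic case the limit is deterministic.
\end{theorem}

\begin{remark}
To lighten its notation, \cite[Remark 3.5]{Don} assumes that the limit density is unchanged when the phases are exchanged. In that case $\fh(\omega,\cdot)$ is even and the orientation of $\nu_u$ is irrelevant. With the orientation fixed in Section \ref{sec:not}, this assumption is not needed.
\end{remark}

\section{$\Gamma$-convergence}\label{sec:gamma}
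In this section $f\in\mathcal F$ is fixed and $0<\delta<\frac12$. To a ball $B=B_\rho(x)$ we associate the smaller ball $B':=B_{(1-\delta)\rho}(x)$ and the shell $S:=B\setminus\overline{B'}$. Note that $u^\nu_{x,\e}\to\overline u^\nu_x$ in $L^2(B)$ and that, by \eqref{profile},
\begin{equation}\label{shell}
\M_\e(u^\nu_{x,\e},B)\le C\rho^{n-1},\qquad\limsup_{\e\to0}\M_\e(u^\nu_{x,\e},S)\le C\delta\rho^{n-1}.
\end{equation}

\subsection{Gluing and covering}
In the first lemma, $\e$ may also run through a sequence tending to zero.

\begin{lemma}[Gluing]\label{lem:glue}
Let $u_\e,v_\e\in W^{2,2}(B)$, with $\M_\e(u_\e,B)+\M_\e(v_\e,B)$ bounded as $\e\to0$. Assume that $u_\e\to u$ and $v_\e\to v$ in $L^2(S)$, where $|u|=|v|=1$. Then there are $w_\e\in W^{2,2}(B)$, equal to $v_\e$ near $\partial B$, such that, as $\e\to0$,
\[
\E_\e(w_\e,B)\le\E_\e(u_\e,B)+C\M_\e(v_\e,S)+\frac C{\delta\rho}\int_S|u-v|\dd y+o(1).
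\]
\end{lemma}

\begin{proof}
Fix a smooth $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $\e<\delta\rho/2$ and $t\in T:=((1-\delta)\rho,(1-\delta/2)\rho)$ let
\[
\varphi(y):=\chi\Big(\frac{|y-x|-t}\e\Big),\qquad w^t_\e:=\varphi u_\e+(1-\varphi)v_\e .
\]
The interpolation takes place in $L^t_\e:=\{t<|y-x|<t+\e\}\subset S$, and $\e|\nabla\varphi|+\e^2|\nabla^2\varphi|\le C$. By \eqref{upper} and the product rule,
\begin{equation}\label{glue1}
\E_\e(w^t_\e,B)\le\E_\e(u_\e,B)+C\M_\e(v_\e,S)+N_\e(t)+\frac C\e\int_{L^t_\e}g_\e\dd y .
\end{equation}
Here $N_\e(t):=\max\{0,-\E_\e(u_\e,B\setminus\overline{B_t(x)})\}$ and
\begin{align*}
g_\e:={}&\Phi(u_\e,v_\e)+|u_\e-v_\e|^2\\
&+\e^2\big(|\nabla u_\e|^2+|\nabla v_\e|^2\big)+\e^4\big(|\nabla^2u_\e|^2+|\nabla^2v_\e|^2\big),
\end{align*}
where $\Phi(a,b)$ is the maximum of $W$ on the segment between $a$ and $b$. We average the last two terms of \eqref{glue1} over $t\in T$.

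The functions $N_\e$ are uniformly bounded by \eqref{upper}. For each fixed $t$ they vanish for small $\e$, by \eqref{coercive} on the annulus $B\setminus\overline{B_t(x)}\in\A_1$. Their mean therefore tends to zero by dominated convergence.

Each point lies in $L^t_\e$ for a set of $t$ of length at most $\e$. So the mean of the last term is at most $\frac C{\delta\rho}\int_Sg_\e\dd y$. The energy bound shows that $W(u_\e)$, $W(v_\e)$ and the terms of $g_\e$ containing derivatives tend to zero in $L^1(S)$. Moreover $\Phi$ is continuous, $\Phi(1,1)=\Phi(-1,-1)=0$, and $\Phi(a,b)\le c_0(1+W(a)+W(b))$ by \eqref{W}. The generalized dominated convergence theorem gives
\[
\lim_{\e\to0}\int_Sg_\e\dd y=\int_S\big(\Phi(u,v)+|u-v|^2\big)\dd y\le C\int_S|u-v|\dd y .
\]
We take $w_\e:=w_\e^t$ for a $t$ at which the right-hand side of \eqref{glue1} does not exceed its mean.
\end{proof}

\begin{lemma}[Covering]\label{lem:cover}
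Let $\sigma\colon\Sn\to[0,\infty)$ be continuous, $A\in\A$, $u\in BV(A;\{-1,1\})$, and $\lambda(E):=\Hn(E\cap J_u\cap A)$. There are finitely many balls $B_i=B_{\rho_i}(x_i)$ with $\rho_i<\delta$, whose closures are disjoint and contained in $A$, and unit vectors $\nu_i$, such that, with $a_i:=\kappa\rho_i^{n-1}$,
\begin{enumerate}
\item[(i)] $\int_{B_i}|u-\overline u^{\nu_i}_{x_i}|\dd y\le\delta^2\rho_ia_i$ and $\lambda(\overline{S_i})\le n\delta a_i$ for every $i$;
\item[(ii)] $\sum_ia_i\le2\lambda(A)$ and $\lambda(A\setminus\bigcup_iB_i)\le\delta$;
\item[(iii)] $\big|\sum_i\sigma(\nu_i)a_i-\int_A\sigma(\nu_u)\dd\lambda\big|\le\delta\,(2\lambda(A)+\max\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the structure theorem for sets of finite perimeter and the Lebesgue point theorem \cite[Theorems 3.59 and 3.61, Corollary 2.23]{AFP}. For $\lambda$-a.e.\ $x$, writing $\nu=\nu_u(x)$, $B=B_\rho(x)$ and $a=\kappa\rho^{n-1}$, they give
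\[
\frac1{\rho a}\int_B|u-\overline u^\nu_x|\dd y\to0,\qquad\frac{\lambda(B)}a\to1,\qquad\frac1a\int_B\sigma(\nu_u)\dd\lambda\to\sigma(\nu)
\]
as $\rho\to0$. Discard the countably many radii with $\lambda(\partial B)>0$. The second limit then yields $\lambda(\overline S)/a\to1-(1-\delta)^{n-1}<n\delta$. Thus all sufficiently small remaining balls satisfy (i), $\rho<\delta$, $\overline B\subset A$, and
\[
a\le2\lambda(B),\qquad\Big|\sigma(\nu)a-\int_B\sigma(\nu_u)\dd\lambda\Big|\le\delta a .
\]
By the Vitali--Besicovitch theorem \cite[Theorem 2.19]{AFP}, finitely many of these balls, with disjoint closures, cover $A$ up to a set of $\lambda$-measure at most $\delta$. Summing the last two inequalities gives (ii) and (iii).
\end{proof}

\subsection{The lower and the upper bound}
\begin{proof}[Proof of Theorem \ref{thm:det}]
Fix $A\in\A_1$. We write $C_u$ for constants that may also depend on $\Hn(J_u\cap A)$ and $\max\sigma$, but not on $\delta$.

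\emph{Step 1: Lower bound.} Let $u_\e\to u$ in $L^2(A)$ along a sequence $\e\to0$. By \eqref{coercive} we may pass to a subsequence and assume that $\E_\e(u_\e,A)$ has a finite limit and that $\M_\e(u_\e,A)$ is bounded. Then $W(u_\e)\to0$ in $L^1(A)$, so $|u|=1$ a.e. As in \cite{Modica}, the function $\Psi(s):=\int_0^s\min\{1,\sqrt{W(t)}\}\dd t$ is Lipschitz and strictly increasing, and Young's inequality gives $\int_A|\nabla(\Psi\circ u_\e)|\dd y\le\M_\e(u_\e,A)$. Hence $\Psi\circ u\in BV(A)$. Since $u$ takes only two values, $u\in BV(A;\{-1,1\})$.

Take the balls of Lemma \ref{lem:cover} and apply Lemma \ref{lem:glue} in $B_i$ with $v_\e=u^{\nu_i}_{x_i,\e}$. The glued function is admissible for the cell problem in $B_i$. So \eqref{balls}, \eqref{shell} and (i) give
\[
\sigma(\nu_i)a_i\le\liminf_{\e\to0}\E_\e(u_\e,B_i)+C\delta a_i .
\]
The set $A\setminus\bigcup_i\overline{B_i}$ belongs to $\A_1$, so by \eqref{coercive} it carries nonnegative energy for small $\e$. Summing over $i$ and using (ii) and (iii), we obtain
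\[
\Eh(u,A)\le\liminf_{\e\to0}\E_\e(u_\e,A)+C_u\delta ,
\]
and we let $\delta\to0$.

\emph{Step 2: A rough approximation.} Let $u\in BV(A;\{-1,1\})$. By \cite[Proposition 3.21]{AFP} and truncation, $u$ has an extension $\tilde u\in BV(\R^n)$ with $|\tilde u|\le1$ and $|D\tilde u|(\partial A)=0$. Let $\theta_\e$ be a standard mollifier supported in $B_\e(0)$, and put
\[
v_\e:=\eta\circ(\tilde u*\theta_\e).
\]
Then $v_\e\to\eta\circ u=u$ in $L^2(A)$. At points of $A$ where $|\tilde u*\theta_\e|<\frac12$ we have $|\tilde u*\theta_\e-\tilde u|>\frac12$. For a Borel set $E\subset A$, \eqref{profile} and the usual mollification estimate \cite[Lemma 3.24]{AFP} therefore give
\[
\M_\e(v_\e,E)\le\frac C\e\int_E|\tilde u*\theta_\e-\tilde u|\dd y\le C|D\tilde u|\big(\{\dist(\cdot,E)<2\e\}\big).
\]
Since $|D\tilde u|=2\lambda$ on $\overline A$, with $\lambda$ as in Lemma \ref{lem:cover}, it follows that
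\begin{equation}\label{rough}
\limsup_{\e\to0}\M_\e(v_\e,E)\le C\lambda(\overline E).
\end{equation}

\emph{Step 3: Upper bound.} Take the balls of Lemma \ref{lem:cover} for this $u$. Let $u^i_\e$ attain $m_{\E_\e}(u^{\nu_i}_{x_i,\e},B_i')$ up to an error $\e$, and extend it to $B_i$ by $u^{\nu_i}_{x_i,\e}$. By \eqref{balls}, \eqref{upper} and \eqref{shell},
\[
\limsup_{\e\to0}\E_\e(u^i_\e,B_i)\le\sigma(\nu_i)a_i+C\delta a_i .
\]
In particular $\M_\e(u^i_\e,B_i)$ is bounded, by \eqref{coercive}. Also $u^i_\e\to\overline u^{\nu_i}_{x_i}$ in $L^2(S_i)$. In each $B_i$ we glue $u^i_\e$ to $v_\e$ by Lemma \ref{lem:glue}. By \eqref{rough} and (i), this adds at most $C\delta a_i+o(1)$ to the energy. Keeping $v_\e$ outside the balls, we obtain $w_\e\in W^{2,2}(A)$. By \eqref{rough}, (ii) and (iii),
\begin{align*}
\limsup_{\e\to0}\E_\e(w_\e,A)&\le\sum_i\big(\sigma(\nu_i)+C\delta\big)a_i+C\lambda\Big(A\setminus\bigcup_iB_i\Big)\\
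&\le\Eh(u,A)+C_u\delta .
\end{align*}
Now \eqref{coercive} shows that $W(w_\e)\to0$ in $L^1(A)$. In the balls we have $|w_\e-u|^2\le2W(w_\e)+8$ by \eqref{W}, and outside them $w_\e=v_\e\to u$. Since $\rho_i<\delta$,
\[
\limsup_{\e\to0}\int_A|w_\e-u|^2\dd y\le8\sum_i|B_i|\le C\delta\sum_ia_i\le C_u\delta .
\]
Letting $\delta=\delta(\e)$ tend to zero slowly enough gives a recovery sequence for $u$.
\end{proof}

\section{Stochastic homogenization}\label{sec:stoch}
We use the theorem of Akcoglu and Krengel \cite{AK} in the form that is standard for bulk integrals; see \cite[Proposition 1]{DM} and \cite[Theorem 4.1]{LM}. A \emph{box} is a set $\prod_{j=1}^n[\alpha_j,\beta_j)$.

\begin{theorem}[Subadditive ergodic theorem]\label{thm:AK}
Let $\mu(\omega,R)$ be defined for all boxes $R$ and be measurable in $\omega$. Assume that $0\le\mu(\omega,R)\le c|R|$ for a constant $c$, that $\mu(\tau_z\omega,R)=\mu(\omega,R+z)$ for $z\in\Z^n$, and that $\mu(\omega,R)\le\sum_j\mu(\omega,R_j)$ for every finite partition of $R$ into boxes. Then there is a measurable $\overline\mu\colon\Omega\to[0,c]$ such that, for every box $Q$ with equal sides,
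\[
\lim_{t\to\infty}\frac{\mu(\omega,tQ)}{|tQ|}=\overline\mu(\omega)\qquad\text{almost surely.}
\]
\end{theorem}

Let $f$ be a stationary random density. For $\nu\in\Sn$, $s\in\R$, $U\in\A$ and an open interval $I\subset\R$, possibly unbounded, we define
\begin{gather*}
\m_\e[\omega](\nu,s,U):=\max\big\{0,\,m_{\E_\e[\omega]}(u^\nu_{s\nu,\e},U)\big\},\\
\Lambda^\nu_\e[\omega](I,U):=\int_I\m_\e[\omega](\nu,s,U)\dd s ,
\end{gather*}
and we omit $\omega$ when it is fixed. By Lemma \ref{lem:meas}, the integral is well defined and measurable in $\omega$.

Let $U_1,\dots,U_N$, with $N\ge0$, be disjoint open subsets of $U$, and let $E:=U\setminus\bigcup_jU_j$. Competitors in the sets $U_j$, extended by the boundary datum, form a competitor in $U$. By \eqref{upper} and \eqref{profile},
\begin{equation}\label{sub}
\m_\e(\nu,s,U)\le\sum_j\m_\e(\nu,s,U_j)+\frac C\e\big|\{y\in E:|y\cdot\nu-s|<\e/2\}\big| .
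\end{equation}
Integrating in $s$ and using Fubini's theorem, we get
\begin{equation}\label{subint}
\Lambda^\nu_\e(I,U)\le\sum_j\Lambda^\nu_\e(\R,U_j)+C\big|\{y\in E:\dist(y\cdot\nu,I)<\e\}\big| .
\end{equation}

\begin{proposition}[The cell formula in the mean]\label{prop:mean}
For every $\nu\in\Sn$ there are a measurable $\sigma_\nu\colon\Omega\to[0,C]$ and an event $\Omega_\nu$ of probability one such that
\[
\lim_{\e\to0}\Lambda^\nu_\e[\omega](I,U)=\sigma_\nu(\omega)\,|U_I|,\qquad U_I:=\{y\in U:y\cdot\nu\in I\},
\]
for all $\omega\in\Omega_\nu$, all bounded open intervals $I$ and all $U\in\A$ with $|\partial U|=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: The process.} Set $\mu_\nu(\omega,R):=\Lambda^\nu_1[\omega](\R,\operatorname{int}R)$. By \eqref{subint}, it is subadditive and $0\le\mu_\nu(\omega,R)\le C|R|$. A translation and a dilation of the variable $y$ give, for $z\in G$,
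\begin{align}
\m_1[\tau_z\omega](\nu,s,U)&=\m_1[\omega](\nu,s+z\cdot\nu,U+z),\label{shift}\\
\m_\e[\omega](\nu,s,U)&=\e^{n-1}\m_1[\omega](\nu,s/\e,U/\e).\label{scale}
\end{align}
We integrate both identities over $s\in\R$. The first shows that $\mu_\nu(\tau_z\omega,R)=\mu_\nu(\omega,R+z)$, and the second that $\Lambda^\nu_\e[\omega](\R,\operatorname{int}R)=\e^n\mu_\nu(\omega,R/\e)$. Theorem \ref{thm:AK} provides $\sigma_\nu$ and an event $\Omega_\nu$ of probability one on which
\begin{equation}\label{cubes}
\lim_{\e\to0}\Lambda^\nu_\e(\R,Q)=\sigma_\nu|Q|
\end{equation}
for the countably many axis-parallel cubes $Q$ with rational vertices. Fix $\omega\in\Omega_\nu$.

\emph{Step 2: Upper bound.} Let $U\in\A$ and let $I$ be any open interval. For finitely many disjoint cubes $Q_j\subset U_I$ as in \eqref{cubes}, inequality \eqref{subint} gives
\[
\limsup_{\e\to0}\Lambda^\nu_\e(I,U)\le\sigma_\nu\sum_j|Q_j|+C\Big|U_I\setminus\bigcup_jQ_j\Big| .
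\]
Such cubes exhaust the open set $U_I$ in measure, so
\begin{equation}\label{ub}
\limsup_{\e\to0}\Lambda^\nu_\e(I,U)\le\sigma_\nu|U_I| .
\end{equation}

\emph{Step 3: Lower bound.} Let $I=(\alpha,\beta)$ and $|\partial U|=0$, and take a cube $Q\supset\overline U$ as in \eqref{cubes}. By \eqref{subint},
\[
\Lambda^\nu_\e(\R,Q)\le\Lambda^\nu_\e(I,U)+\Lambda^\nu_\e((-\infty,\alpha),U)+\Lambda^\nu_\e((\beta,\infty),U)+\Lambda^\nu_\e(\R,Q\setminus\overline U).
\]
The left-hand side tends to $\sigma_\nu|Q|$. By \eqref{ub}, the sum of the last three terms has upper limit at most $\sigma_\nu(|Q|-|U_I|)$. Hence $\liminf_{\e\to0}\Lambda^\nu_\e(I,U)\ge\sigma_\nu|U_I|$.
\end{proof}

It remains to remove the mean. From now on $K$ is a ball or a cube centered at the origin, and $a(\nu):=\Hn(K\cap\Pi^\nu)$. This function is positive and continuous on $\Sn$.

\begin{lemma}[Moving the plane]\label{lem:move}
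Given $K$, $x\in\R^n$, $\nu\in\Sn$ and $0<\delta<\frac14$, there is $h>0$ such that
\[
\m_\e(\nu_2,s_2,x_2+(r+\delta)K)\le\m_\e(\nu_1,s_1,x_1+rK)+C\delta\,a(\nu)
\]
whenever $r\in\{1-\delta,1\}$ and the numbers $\e$, $|x_j-x|$, $|\nu_j-\nu|$, $|s_j-x\cdot\nu_j|$, $j=1,2$, are smaller than $h$.
\end{lemma}

\begin{proof}
Fix $r$ and write $K_t:=x+tK$, $U_1:=x_1+rK$, $U_2:=x_2+(r+\delta)K$. For small $h$,
\[
K_{r-\delta}\subset U_1\subset K_{r+\delta/3},\qquad K_{r+2\delta/3}\subset U_2\subset K_{r+2\delta}.
\]
Fix $\varphi\in C^\infty_c(K_{r+2\delta/3})$, independent of $h$, with $\varphi=1$ on $K_{r+\delta/3}$, and let
\[
d(y):=\varphi(y)(y\cdot\nu_1-s_1)+(1-\varphi(y))(y\cdot\nu_2-s_2).
\]
A competitor for the problem in $U_1$, extended by $\eta(d/\e)$, is a competitor for the problem in $U_2$. As $h\to0$, the function $d$ tends to $(y-x)\cdot\nu$ in $C^2(\overline{K_2})$, uniformly in the parameters. So, for small $h$, \eqref{upper} and \eqref{profile} bound the added energy by $C|Z|/\e$, where
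\[
Z:=\{y\in K_{r+2\delta}\setminus K_{r-\delta}:|d(y)|<\e/2\}.
\]
For small $h$ we also have $\partial_\nu d\ge\frac12$ on the convex set $K_2$, so every line parallel to $\nu$ meets $Z$ in length at most $2\e$. Finally, $\sup_{y\in Z}|(y-x)\cdot\nu|\to0$ as $h\to0$. For small $h$, the orthogonal projection of $Z$ onto $x+\Pi^\nu$ therefore lies in $K_{r+3\delta}\setminus K_{r-2\delta}$. Thus
\[
|Z|\le2\e\big((r+3\delta)^{n-1}-(r-2\delta)^{n-1}\big)a(\nu)\le C\e\delta\,a(\nu).\qedhere
\]
\end{proof}

\begin{proposition}[The cell formula]\label{prop:cell}
There are an event $\Omega'$ of probability one and a function $\fh\colon\Omega\times\Sn\to[0,C]$, measurable in $\omega$ and continuous in $\nu$, such that
\begin{equation}\label{general}
\lim_{k\to\infty}m_{\E_{\e_k}[\omega]}(u^\nu_{x_k,\e_k},x_k+K)=\fh(\omega,\nu)\,a(\nu)
\end{equation}
for all $\omega\in\Omega'$, all $K$ and $\nu$, all $\e_k\to0$ and all bounded sequences $(x_k)$ in $\R^n$.
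\end{proposition}

\begin{proof}
Let $D$ be any countable dense subset of $\Sn$, let $\Omega':=\bigcap_{e\in D}\Omega_e$, and fix $\omega\in\Omega'$. Suppose first that $x_k\to x$, and call $b_k$ the infimum in \eqref{general}. By \eqref{coercive}, $b_k=\m_{\e_k}(\nu,x_k\cdot\nu,x_k+K)$ for large $k$.

Given $\delta$, let $h$ be as in Lemma \ref{lem:move}. Take $e\in D$ with $|e-\nu|<h$, and an open interval $I$ centered at $x\cdot e$ with $|I|<h$. For large $k$ and all $s\in I$, the two cases of the lemma give
\[
\m_{\e_k}(e,s,x+(1+\delta)K)-C\delta a(\nu)\le b_k\le\m_{\e_k}(e,s,x+(1-\delta)K)+C\delta a(\nu).
\]
We average over $s\in I$, let $k\to\infty$ using Proposition \ref{prop:mean} in the direction $e$, and then let $|I|\to0$. Since $|(x+tK)_I|/|I|\to t^{n-1}a(e)$ and $\sigma_e\ge0$, we find
\[
\sigma_e\,a(e)-C\delta a(\nu)\le\liminf_{k\to\infty}b_k\le\limsup_{k\to\infty}b_k\le\sigma_e\,a(e)+C\delta a(\nu).
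\]
Now let $e\to\nu$ in $D$, allowing the value $e=\nu$, and then let $\delta\to0$. This yields
\[
a(\nu)\limsup_{D\ni e\to\nu}\sigma_e\le\liminf_{k\to\infty}b_k\le\limsup_{k\to\infty}b_k\le a(\nu)\liminf_{D\ni e\to\nu}\sigma_e .
\]
Hence the limit $\fh(\omega,\nu):=\lim_{D\ni e\to\nu}\sigma_e(\omega)$ exists for every $\nu$, and \eqref{general} holds. This limit does not involve $x$, so \eqref{general} extends to bounded sequences $(x_k)$ by passing to subsequences.

A function obtained in this way, as the limit along a dense set at every point, is continuous. Setting $\fh:=0$ outside $\Omega'$, we also see that $\fh(\cdot,\nu)$ is a pointwise limit of measurable functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula} and Theorem \ref{thm:main}]
Let $\Omega'$ and $\fh$ be given by Proposition \ref{prop:cell}. For $p\in\R^n$, $r>0$ and $\e=1/r$, a dilation gives
\begin{equation}\label{dilate}
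r^{1-n}\,m_{\E[\omega]}(u^\nu_p,Q^\nu_r(p))=m_{\E_\e[\omega]}\big(u^\nu_{\e p,\e},\e p+Q^\nu_1(0)\big).
\end{equation}
If $p=tx$ and $r=r(t)\ge t$, then $|\e p|\le|x|$. So \eqref{cell} follows from \eqref{general} with $K=Q^\nu_1(0)$.

Next, let $z\in G$. Taking $p=z$ in \eqref{dilate} and using \eqref{shift} and \eqref{general}, we get $\fh(\tau_z\omega,\nu)=\fh(\omega,\nu)$ whenever $\omega$ and $\tau_z\omega$ both lie in $\Omega'$, that is, almost surely. In the ergodic case $\fh(\cdot,\nu)$ is therefore almost surely constant for each $\nu\in D$. After removing a null set from $\Omega'$, continuity in $\nu$ shows that $\fh(\omega,\cdot)$ is the same function for all $\omega\in\Omega'$, and we use this function outside $\Omega'$ too. For $p=0$ and large $r$, the quantity \eqref{dilate} lies in $[0,C]$ for every $\omega$, by \eqref{coercive} and by \eqref{sub} with $N=0$. It is measurable by Lemma \ref{lem:meas}, so \eqref{mean} follows by dominated convergence. This proves Theorem \ref{thm:formula}.

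Finally, for $\omega\in\Omega'$, formula \eqref{general} with $K=B_\rho(0)$ and $x_k=x$ is hypothesis \eqref{balls} with $\sigma=\fh(\omega,\cdot)$. Theorem \ref{thm:main} thus follows from Theorem \ref{thm:det}.
\end{proof}

\appendix
\section{Measurability}\label{sec:app}
Since $f$ need not be continuous in any variable, we argue by projection, as is done in \cite{CDSZ,Don}. The projection theorem \cite[Theorem III.23]{CV} states the following. If $(T,\mathcal T)$ carries a complete $\sigma$-finite measure and $X$ is a complete separable metric space with Borel $\sigma$-algebra $\mathcal B(X)$, then the projection onto $T$ of any set in $\mathcal T\otimes\mathcal B(X)$ belongs to $\mathcal T$.

\begin{lemma}\label{lem:meas}
Fix $\e>0$, $\nu\in\Sn$ and $U\in\A$. The function $m(\omega,s):=m_{\E_\e[\omega]}(u^\nu_{s\nu,\e},U)$ is $\mathcal I$-measurable for each $s$ and Lebesgue measurable for each $\omega$. For every interval $I$, the function $\omega\mapsto\int_I\max\{0,m(\omega,s)\}\dd s$ is $\mathcal I$-measurable.
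\end{lemma}

\begin{proof}
Let $X:=W^{2,2}(U)$. The set $X_c$ of functions vanishing near $\partial U$ is a countable union of closed subspaces, hence Borel. For $(\phi,y)\in X\times U$, consider the mean over $B_{1/k}(y)$ of $(\phi,\nabla\phi,\nabla^2\phi)$, extended by zero outside $U$. It is continuous in $(\phi,y)$. Let $J(\phi,y)$ be its limit as $k\to\infty$ when this exists, and $0$ otherwise. Then $J$ is Borel, and $J(\phi,\cdot)=(\phi,\nabla\phi,\nabla^2\phi)$ a.e.\ for every $\phi$.

Written in terms of $J$, the integrand of
\[
F(\omega,s,\phi):=\E_\e[\omega](u^\nu_{s\nu,\e}+\phi,U)
\]
is jointly measurable in $(\omega,s,\phi,y)$, and its negative part is integrable in $y$. By Tonelli's theorem, $F$ is $\mathcal I\otimes\mathcal B(\R)\otimes\mathcal B(X)$-measurable. For $t\in\R$, the set $\{m<t\}$ is the projection of $\{F<t,\ \phi\in X_c\}$ along $X$. The projection theorem with $T=\Omega$ and with $T=\R$ gives the first two claims. With $T=\Omega\times\R$, it shows that $m$ is measurable for the completed product measure. The last claim then follows from Tonelli's theorem and the completeness of $\Prob$.
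\end{proof}

\end{document}
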